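\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\M}{\mathbb{M}}
\newcommand{\tM}{\widetilde{\mathbb{M}}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\ch}{\mathcal{H}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\tr}{tr}

\title{Structure and topology of bracket-generating totally geodesic foliations}
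\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider a totally geodesic Riemannian foliation of a compact manifold whose horizontal distribution is bracket-generating. We prove that, after a canonical change of the vertical metric, the leaves are covered by the product of a compact homogeneous space and a Euclidean space. We deduce horizontal versions of the theorems of Gallot--Meyer, Gromov, Cheeger--Gromoll and B\"ohm--Wilking. They hold in any step and need no assumption on the torsion or on the leaves. In particular, nonnegative horizontal Ricci curvature forces a finite cover to fiber over a nilmanifold of step at most two, with simply connected fiber.
\end{abstract}

\section{Introduction}

Each of the classical vanishing theorems of the Bochner technique was later explained by a structure theorem. Bochner's bound on $b_1$ follows from the Cheeger--Gromoll description of compact manifolds with nonnegative Ricci curvature \cite{CG}. The vanishing theorem of Gallot and Meyer \cite{GM} follows from the theorem of B\"ohm and Wilking \cite{BW} that manifolds with positive curvature operator are space forms.

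Baudoin and Grong \cite{BG} proved vanishing theorems of this kind for a totally geodesic Riemannian foliation $(\M,g,\F)$ with horizontal distribution $\ch$ of step two. Their aim was to control the cohomology of $\M$ itself by horizontal curvature. Besides curvature, their hypotheses involve the torsion $T$ of the Bott connection: its divergence in degree one, and the condition that $T$ be vertically parallel in higher degrees. The Bonnet--Myers theorems of \cite{BaGa,BKW} require step two and the Yang--Mills condition. The recent extension of this theory in \cite{BY} also works with curvature tensors that include torsion terms. Results such as \cite{RW} assume instead that the leaves have nonnegative Ricci curvature.

In this paper we prove the structure theorems that lie behind the horizontal Bochner technique. We show that the bracket-generating condition already forces the leaves to carry nonnegative curvature, in a form that absorbs the torsion terms. We write $n$ for the rank of $\ch$ and $m$ for the dimension of the leaves.

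\begin{theorem}\label{main}
Let $\M$ be a compact connected manifold with a Riemannian foliation with bundle-like metric and totally geodesic leaves. Assume that $\ch$ is bracket-generating, of any step. Then, after a change of the vertical metric, every leaf is covered by $C\times\R^k$, with $C$ compact, simply connected and homogeneous. Moreover:
\begin{enumerate}[\rm (i)]
\item If the horizontal sectional curvature is nonnegative, the sum of the Betti numbers of $\M$ over any field is bounded in terms of $n+m$. If the horizontal curvature operator is nonnegative, then $b_j(\M)\le\binom{n+m}{j}$ for all $j$.
\item If the horizontal Ricci curvature is nonnegative, a finite cover of $\M$ is a fiber bundle with simply connected fiber over a nilmanifold of step at most two.
\item If the horizontal Ricci curvature is positive, a finite cover of $\M$ is diffeomorphic to $\T^a\times\Sigma$, where $\Sigma$ is simply connected and has a metric of positive Ricci curvature.
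\item If $n\ge3$ and the horizontal curvature operator is $2$-positive, then in addition $a=k$, and $\Sigma$ is a $C$-bundle over $S^n$ with structure group $\Isom_0(C)$. Every such product $\T^k\times\Sigma$ occurs.
\end{enumerate}
\end{theorem}

Section 2 contains the structure theorem for the leaves and its consequences for the adiabatic limit. In Section 3 we carry out Bochner's method in all degrees. Section 4 proves (ii) and (iii), and a Bonnet--Myers theorem in any step. Section 5 proves (iv). Curvature formulas are collected in the Appendix.

Several ingredients come from earlier work. Horizontal transport between totally geodesic leaves is isometric, and the resulting holonomy makes the leaves homogeneous when $\ch$ is bracket-generating; see \cite{He,BH,Ca,CGJK}. That holonomy group can be any connected Lie group. Our observation is that on a compact manifold with bundle-like metric the \emph{bounded} Killing fields of a leaf are already transitive. Such fields are known to form a Lie algebra of compact type \cite{XN}. For fiber bundles with compact structure group, the curvature estimate of Section 2 goes back to Fukaya and Yamaguchi \cite{FY}, and the metrics of Section 4.3 to Gilkey, Park and Tuschmann \cite{GPT}. Closing up the leaves by a perturbation, as in Section 5, is an idea of Ghys \cite{Gh}, used in positive curvature in \cite{CT}. Our method needs the vertical bundle to be integrable, so it does not cover the more general sub-Riemannian setting of \cite[Section 3]{BG}.

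\section{The structure of the leaves}

This section is devoted to the following result.

\begin{theorem}\label{structure}
Let $(\M,g,\F)$ be a complete totally geodesic foliation such that $\ch$ is bracket-generating and $T$ is bounded. There is a vertical metric $\bar g_\V$, uniformly equivalent to $g_\V$, such that $(\M,g_\ch\oplus\bar g_\V,\F)$ is a totally geodesic foliation with the following properties.
\begin{enumerate}[\rm (a)]
\item The universal cover of every leaf is isometric to $C\times\R^k$, where $C$ is a point or a compact simply connected homogeneous space of positive Ricci curvature.
\item The corresponding splitting $\V=\C\oplus\Z$ is parallel for the Bott connection, and the rank $k$ bundle $\Z$ is flat.
\item If $\M$ is compact, there is $c>0$ such that for $\ve\ge1$ the curvature tensor of $\bar g_\ve=g_\ch\oplus\frac1\ve\bar g_\V$ satisfies
\[
R^\ve(A,B,B,A)\ge R_\ch(\pi_\ch A,\pi_\ch B,\pi_\ch B,\pi_\ch A)-\frac{c}{\sqrt\ve}
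\]
for all vectors $A,B$ of $\bar g_\ve$-length at most one.
\end{enumerate}
\end{theorem}

\subsection{Framework}

All manifolds are connected. A \emph{totally geodesic foliation} $(\M,g,\F)$ is a Riemannian foliation with bundle-like metric $g=g_\ch\oplus g_\V$ and totally geodesic leaves. Here $\V$ is tangent to the leaves and $\ch=\V^\perp$. The Bott connection $\nabla$ is the metric connection with torsion
\[
T(A,B)=-\pi_\V[\pi_\ch A,\pi_\ch B].
\]
It preserves $\ch$ and $\V$, and restricts to the Levi-Civita connection of each leaf. For $X$ horizontal and $U$ vertical, $\nabla_XU=\pi_\V[X,U]$ and $\nabla_UX=\pi_\ch[U,X]$.

Locally, $\F$ is given by a Riemannian submersion onto a \emph{local quotient}. The horizontal curvatures $R_\ch$, $\sec_\ch$ and $\Ric_\ch$ are those of the local quotients. The foliation is \emph{Yang--Mills} if $\delta_\ch T=-\sum_i(\nabla_{X_i}T)(X_i,\cdot)$ vanishes, where $X_1,\dots,X_n$ is an orthonormal frame of $\ch$. None of these notions depends on $g_\V$.

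A horizontal vector field is \emph{basic} if it is parallel along the leaves. The flow of a basic field maps plaques isometrically to plaques. If $X,Y$ are basic, so is $\pi_\ch[X,Y]$. Hence $T(X,Y)=\pi_\ch[X,Y]-[X,Y]$ is a Killing field on each plaque.

We denote by $L_x$ the leaf through $x$ and by $\tilde L_x$ its pointed universal cover. Since $\ch$ is flat along the leaves, any $X\in\ch_x$ extends to a parallel section $p\mapsto X_p$ over $\tilde L_x$. The next lemma is classical \cite{He,BH}.

\begin{lemma}\label{hol}
Let $g$ be complete, $X\in\ch_x$ and $y=\exp_xX$. Then $p\mapsto\exp_pX_p$ lifts to an isometry $\tilde L_x\to\tilde L_y$. Its differential is $\nabla$-parallel transport along the geodesics $t\mapsto\exp_p(tX_p)$.
\end{lemma}

\begin{proof}
These geodesics are horizontal, and nearby ones project to the same geodesic in the local quotients. Their variation fields $J$ are therefore vertical, and the image of the map lies in $L_y$. Since $T(J,\cdot)=0$ and the velocity field is parallel along the leaves, $J$ is $\nabla$-parallel. So the map is a local isometry between complete manifolds.
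\end{proof}

In particular, the universal covers of all leaves are isometric. Define the \emph{transverse distance}
\[
d_T(p,q)=\inf_\gamma\int|\pi_\ch\dot\gamma|,
\]
where $\gamma$ runs over all paths from $p$ to $q$. A shortest geodesic from $p$ to the closure of $L_q$ is horizontal, and Lemma \ref{hol} lets us slide it along $L_p$. Thus $d(\cdot,L_q)$ is constant on leaves and $1$-Lipschitz on local quotients. This gives
\begin{equation}\label{dT}
d_T(p,q)=d(p,L_q).
\end{equation}

\subsection{Bounded Killing fields}

We now work under the assumptions of Theorem \ref{structure}. Let $\fb_x$ be the space of Killing fields $W$ on $\tilde L_x$ with $\|W\|=\sup|W|<\infty$. It is invariant under $\Isom(\tilde L_x)$, so it is an ideal in the Lie algebra of this group.

\begin{lemma}\label{trans}
The connected group $G\subset\Isom(\tilde L_x)$ with Lie algebra $\fb_x$ is transitive on $\tilde L_x$.
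\end{lemma}

\begin{proof}
Let $\mathcal B_x\subset\V_x$ be the space of values of $\fb_x$ at the base point. By Lemma \ref{hol}, the family $\mathcal B$ is invariant under parallel transport along horizontal geodesics. Hence, if a smooth vertical field $U$ takes values in $\mathcal B$, so does $\nabla_XU$ for every horizontal $X$.

Let $X,Y\in\ch_x$. Their parallel extensions have constant length, so $p\mapsto T(X_p,Y_p)$ is a bounded Killing field on $\tilde L_x$. Thus $T$ takes values in $\mathcal B$.

For $X$ horizontal and $A$ arbitrary,
\[
\pi_\V[X,A]=-T(X,A)+\nabla_X(\pi_\V A).
\]
By induction, all iterated brackets of horizontal fields take values in $\ch\oplus\mathcal B$. Since $\ch$ is bracket-generating, $\mathcal B=\V$. So all $G$-orbits are open.
\end{proof}

\subsection{The normal metric}

A norm on a finite-dimensional space determines an inner product: on the dual space, average the product of two linear forms over the unit ball. Let $(\cdot,\cdot)$ be the inner product on $\fb=\fb_x$ obtained from $\|\cdot\|$. It is preserved by every isometry between universal covers of leaves. In particular it is $\mathrm{Ad}(G)$-invariant.

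For $p\in\tilde L_x$ let $\fk\subset\fb$ be the fields that vanish at $p$, and put $\fm=\fk^\perp$. We define $\bar g_\V$ at $p$ by requiring the evaluation map $\fm\to T_p\tilde L_x$ to be an isometry.

\begin{proof}[Proof of Theorem \ref{structure}]
The metric $\bar g_\V$ is preserved by all $g_\V$-isometries between universal covers of leaves. So it descends to $\V$, and it is uniformly equivalent to $g_\V$ by homogeneity. In the chart $(p,X)\mapsto\exp_pX_p$ it does not depend on $X$, so it is smooth. It is parallel along horizontal geodesics, which says that the leaves are totally geodesic for $g_\ch\oplus\bar g_\V$. In the rest of the proof, $\nabla$ and $\langle\cdot,\cdot\rangle$ refer to this metric.

The manifold $(\tilde L_x,\bar g_\V)$ is a Riemannian quotient of $G$ with a bi-invariant metric. By O'Neill's formula its curvature satisfies
\begin{equation}\label{RV}
R_\V(U,V,V,U)\ge\tfrac14\,|[U,V]|^2,\qquad U,V\in\fm,
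\end{equation}
where $|\cdot|$ is the norm of $(\cdot,\cdot)$. For $W\in\fb$, Koszul's formula for Killing fields reads
\[
2\langle\nabla_UW,V\rangle=\langle[U,W],V\rangle+\langle[U,V],W\rangle+\langle[W,V],U\rangle.
\]
Evaluating at $p$ and using the invariance of $(\cdot,\cdot)$, we obtain
\begin{equation}\label{dW}
\langle\nabla_UW,V\rangle=-\big([U,V],\,W_\fk+\tfrac12W_\fm\big).
\end{equation}

(a) Put $\mathfrak a=([\fb,\fb]+\fk)^\perp$. This space does not depend on $p$, because the isotropy algebras are conjugate and $G$ acts trivially on $\fb/[\fb,\fb]$. By \eqref{dW}, its elements are parallel fields. So $\tilde L_x=C\times\R^k$ with $\R^k=\mathfrak a$, and $C$ is homogeneous.

Suppose that the Ricci curvature vanishes on $U\in\fm$. Then $[U,\fm]=0$ by \eqref{RV}. The space $[U,\fk]\subset\fm$ is then orthogonal to $\fm$, so it vanishes too. Thus $U$ is central and orthogonal to $\fk$, which means $U\in\mathfrak a$. Hence $C$ has positive Ricci curvature, and it is compact by Myers' theorem.

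(b) The bundle $\Z$ is the kernel of the Ricci tensor of the leaves. It is parallel along the leaves by (a), and in horizontal directions by Lemma \ref{hol}. Let $Z\in\Z$. By (a), $R(U,V)Z=0$ for vertical $U,V$. By \eqref{bianchi}, $R(X,U)Z=0$ and $R(X,Y)Z=\nabla_Z(T(X,Y))$ for basic $X,Y$. The last term vanishes by \eqref{dW}, since $T(X,Y)\in\fb$ and $\mathfrak a$ is central.

(c) For unit $X,Y$ the fields $T(X,Y)\in\fb$ have uniformly bounded norm. So \eqref{RV} and \eqref{dW} give
\[
3\,|\langle(\nabla_UT)(X,Y),V\rangle|\le c_1R_\V(U,V,V,U)^{1/2}\le\ve R_\V(U,V,V,U)+\frac{c_1^2}{4\ve}.
\]
Inserting this in \eqref{secexp} proves (c).
\end{proof}

\begin{example}\rm
The hypotheses cannot be dropped.
\begin{enumerate}[(1)]
\item For any connected Lie group $G$, a generic connection on $S^2\times G\to S^2$ gives a complete totally geodesic foliation with leaf $G$ and $\ch$ bracket-generating. In general $T$ is unbounded.
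\item Foliate a compact quotient of $SL_2(\mathbb C)$ by the cosets of $SL_2(\R)$, and take a left-invariant metric with $\ch=i\,\mathfrak{sl}_2(\R)$. The leaves are totally geodesic and $\ch$ has step two, but the metric is not bundle-like.
\item A compact quotient of a Carnot group of any step fibers over a flat torus, with minimal fibers and $\ch$ bracket-generating. So Theorem \ref{main}(ii) fails for minimal leaves.
\end{enumerate}
\end{example}

\subsection{The adiabatic limit}

Part (c) of Theorem \ref{structure} transfers to horizontal curvature the Riemannian theorems that use only a nonpositive lower curvature bound and a diameter bound.

\begin{corollary}\label{gromov}
Let $(\M,g,\F)$ be a compact totally geodesic foliation with $\ch$ bracket-generating, and put $D=\max d_T$. There are positive constants $c_0,\delta_0$, depending only on $n+m$, with the following properties.
\begin{enumerate}[\rm (a)]
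\item If $\sec_\ch\ge-\kappa^2$ with $\kappa\ge0$, the sum of the Betti numbers of $\M$ over any field is at most $c_0^{1+\kappa D}$.
\item If $D^2\Ric_\ch>-\delta_0$, then $\pi_1(\M)$ has a nilpotent subgroup of index at most $c_0$.
\end{enumerate}
\end{corollary}

\begin{proof}
As $\ve\to\infty$, the distance of $\bar g_\ve$ decreases to $d_T$, uniformly by Dini's theorem. So its diameter tends to $D$. By Theorem \ref{structure}(c), a nonpositive lower bound on $\sec_\ch$ or $\Ric_\ch$ holds for the sectional or Ricci curvature of $\bar g_\ve$, up to $O(\ve^{-1/2})$. For Riemannian manifolds, (a) is the theorem of Gromov \cite{Gr} and (b) is that of Kapovitch and Wilking \cite{KW}.
\end{proof}

We call a totally geodesic foliation \emph{normal} if it has properties (a) and (b) of Theorem \ref{structure}. We do not require here that $\ch$ be bracket-generating. On a normal foliation the local parallel sections $Z$ of $\Z$ are commuting Killing fields, because $T(Z,\cdot)=0$. The distribution $\C$ is itself tangent to a totally geodesic foliation, and its leaves are compact.

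Let $\eta=\pi_\Z$, viewed as a one-form with values in the flat bundle $\Z$. As $\eta$ is parallel,
\[
\Theta:=d\eta=\pi_\Z T.
\]
We write $\eta_Z=\langle\eta,Z\rangle$ and $\Theta_Z=\langle\Theta,Z\rangle$.

\section{Horizontal Bochner's method in all degrees}

We now express the de Rham cohomology of $\M$ through transverse data. For a flat Euclidean bundle $E$, let $\Omega^p_B(E)$ be the space of sections of $\wedge^p\ch^*\otimes E$ that are parallel along the leaves. These \emph{basic} forms make up a complex, whose cohomology we denote by $H^p_B(E)$.

\begin{theorem}\label{coh}
Let $(\M,g,\F)$ be a compact totally geodesic foliation with $\ch$ bracket-generating. There are flat Euclidean bundles $\E^q$, with fiber $H^q(C\times\T^k;\R)$ of dimension at most $\binom mq$, and a spectral sequence
\[
E_2^{p,q}=H^p_B(\E^q)\ \Longrightarrow\ H^{p+q}_{dR}(\M).
\]
If the horizontal curvature operator is nonnegative, then $b_j(\M)\le\binom{n+m}{j}$ for all $j$.
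\end{theorem}

Together with Corollary \ref{gromov}, this proves Theorem \ref{main}(i).

\subsection{Basic forms with flat coefficients}

The operator $\delta_\ch=-\sum_i\iota_{X_i}\nabla_{X_i}$ acts on basic forms as the codifferential of the local quotients. Since the leaves are minimal, it is the $L^2$-adjoint of $d$ on $\Omega_B(E)$. The basic Laplacian satisfies
\begin{equation}\label{weitz}
\Delta_B:=d\delta_\ch+\delta_\ch d=\nabla_\ch^*\nabla_\ch+W_p,
\end{equation}
where $W_p$ is the Weitzenb\"ock term of the local quotients. We have $W_0=0$ and $W_1=\Ric_\ch$. If the horizontal curvature operator is nonnegative, then $W_p\ge0$ for all $p$ by \cite{GM}.

We need the basic Hodge decomposition \cite{EH} with coefficients. In our setting it has a short proof.

\begin{lemma}\label{hodge}
On a compact totally geodesic foliation, $\Omega_B^p(E)=\ker\Delta_B\oplus\Delta_B\Omega^p_B(E)$.
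\end{lemma}

\begin{proof}
The operator $P=\nabla^*\nabla+W_p$ on $\wedge^p\ch^*\otimes E$ is elliptic and self-adjoint. It agrees with $\Delta_B$ on $\Omega^p_B(E)$, which is the kernel of $\nabla_\V^*\nabla_\V$. In a local basic frame, $\nabla_\V^*\nabla_\V$ acts on components as the Laplacian of the leaves. This Laplacian commutes with basic vector fields and basic functions, as in \cite{BB}, and hence with $P$. It therefore preserves the eigenspaces of $P$, and commutes with the Green operator and with the projection onto $\ker P$. So these two operators preserve $\Omega_B^p(E)$.
\end{proof}

\subsection{Proof of Theorem \ref{coh}}

We may assume that the foliation is normal. For a form $\alpha$ on $\M$, define the $\Z^*$-valued form $\mathcal L\alpha:Z\mapsto\mathcal L_Z\alpha$, using local parallel sections $Z$. These are Killing fields, so $\mathcal L$ intertwines the codifferentials, the Hodge Laplacians and their Green operators. If $\alpha$ is harmonic, then $\mathcal L\alpha$ is harmonic and, by Cartan's formula, exact. So $\mathcal L\alpha=0$. It follows that the subcomplex $\ker\mathcal L$ computes $H_{dR}(\M)$.

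Filter $\ker\mathcal L$ by horizontal degree. The differential $d_0$ of the associated spectral sequence is the exterior derivative along the leaves. On $\ker\mathcal L$ it reduces to the exterior derivative along $\C$. By Lemma \ref{hol}, each leaf of $\C$ has a neighborhood that is finitely covered by a family of isometric copies of $C$. Apply the Green operator of $C$ on each copy. This identifies $E_1$ with the forms in $\ker\mathcal L$ that are harmonic along $\C$.

The translation-invariant harmonic $q$-forms on $C\times\R^k$ are invariant under the transitive group $\Isom_0(C)\times\R^k$. So they have constant length, and their values define a subbundle $\E^q\subset\wedge^q\V^*$. Declare these forms to be parallel along the leaves. Horizontal transport preserves them and their lengths. Its curvature acts as the Lie derivative along $-T(X,Y)$, which is zero by invariance. Hence $\E^q$ is a flat Euclidean bundle, $E_1^{p,q}=\Omega^p_B(\E^q)$, and $d_1$ is the differential of this complex.

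If $W_p\ge0$, then by \eqref{weitz} and Lemma \ref{hodge} each class in $H_B^p(\E^q)$ has a parallel representative. Therefore
\[
b_j(\M)\le\sum_{p+q=j}\binom np\binom mq=\binom{n+m}j.
\]
This completes the proof. \qed

\medskip

The bound is attained by $\T^{n+m}$, with a generic connection over the flat torus $\T^n$.

\section{Nonnegative horizontal Ricci curvature}

\subsection{Main results}

\begin{theorem}\label{CGthm}
Let $(\M,g,\F)$ be a compact totally geodesic foliation with $\ch$ bracket-generating and $\Ric_\ch\ge0$. There are a simply connected nilpotent Lie group $N$ of step at most two, a compact simply connected manifold $\Sigma$, and a fiber bundle
\[
\Sigma\longrightarrow\tM\stackrel{\phi}{\longrightarrow}N,
\]
where $\tM$ is the universal cover. A finite index subgroup of $\pi_1(\M)$ embeds as a lattice in $N$, and $\phi$ is equivariant for it.

If the foliation is Yang--Mills, then $N$ is a Carnot group and $\phi$ preserves Carnot--Carath\'eodory distances up to a bounded additive error. In this case $b_1(\M)\le n$, and equality implies $R_\ch=0$.
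\end{theorem}

So the step of $\ch$ can be arbitrarily large, but at most two steps are seen at large scale.

\begin{theorem}\label{myers}
If moreover $\Ric_\ch>0$, then $\M$ has a metric of nonnegative Ricci curvature for which $\tM$ is an isometric product $\R^a\times\Sigma$, with $\Ric_\Sigma>0$ and $a\le k$. If the foliation is Yang--Mills, then $a=0$.
\end{theorem}

By \cite{CG}, a finite cover of $\M$ is then diffeomorphic to $\T^a\times\Sigma$. This gives Theorem \ref{main}(iii). In particular, when $\Ric_\ch>0$, the manifold $\M$ admits positive Ricci curvature if and only if $\pi_1(\M)$ is finite.

\begin{remark}\rm
The case $a>0$ does occur. Take $S^3\times S^1$ with the metric $g_{S^3}+(dt+\theta)^2$, where $\theta$ is the standard contact form. On the other hand, suppose that the tensor $Q$ of \cite{BG} is positive on all one-forms. Applying \cite[Theorem 2.1]{BG} to finite oriented covers gives $a=0$. Thus the manifolds in that theorem all carry metrics of positive Ricci curvature.
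\end{remark}

\subsection{Proof of Theorem \ref{CGthm}}

We replace $g$ by the normal metric. The form $\Theta$ is horizontal and closed, hence basic.

For $\beta\in\Omega^1_B(\Z)$, consider the metric $g_\ch+g_\C+|\eta+\beta|^2$. Its basic fields are $X-\beta(X)$, with $X$ basic for $g$, and $\beta(X)$ is a translation on each plaque. So this is again a normal totally geodesic foliation. It has the same local quotients, leaves and flat bundle $\Z$, while $\Theta$ becomes $\Theta+d\beta$. By Lemma \ref{hodge} we may therefore assume that
\begin{equation}\label{harm}
\delta_\ch\Theta=0.
\end{equation}
The new horizontal distribution need not be bracket-generating. In the Yang--Mills case we take $\beta=0$.

Put $\Gamma=\pi_1(\M)$. On $\tM$, let $\fz\cong\R^k$ be the space of parallel sections of $\Z$. Their flows define an isometric action of $\fz$. Let $\fp$ be the space of $\nabla$-parallel horizontal fields on $\tM$. It spans a parallel flat subbundle $\cP\subset\ch$, which descends to $\M$. We write $\cP^\perp$ for its complement in $\ch$. The $\fp$-valued form $\pi_\cP$ is closed, so $\pi_\cP=dx$ for a function $x:\tM\to\fp$ that is constant on leaves.

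The first lemma adapts the splitting argument of \cite{CG}, in the form given in \cite{EsH}.

\begin{lemma}\label{split}
The level sets of $x$ have finite $d_T$-diameter.
\end{lemma}

\begin{proof}
Otherwise there are $p_j,q_j$ with $x(p_j)=x(q_j)$ and $d_T(p_j,q_j)\to\infty$. Join $p_j$ to the closure of $L_{q_j}$ by a shortest geodesic. It is horizontal, so $x$ is affine along it. Since $x$ agrees at the two endpoints, the geodesic is tangent to $\cP^\perp$. Move the midpoints into a compact set by $\Gamma$ and pass to a limit. By \eqref{dT} we obtain a geodesic $\gamma$, tangent to $\cP^\perp$, with $d_T(\gamma(s),\gamma(t))=|s-t|$ for all $s,t\in\R$.

The functions
\[
b_\pm=\lim_{t\to\infty}\big(d_T(\cdot,\gamma(\pm t))-t\big)
\]
are $1$-Lipschitz for $d_T$. Their sum is nonnegative and vanishes on $\gamma$.

Fix $p\in\tM$. A limit of shortest geodesics gives a horizontal ray $\sigma$ from $p$ with $b_+(\sigma(r))=b_+(p)-r$. For small $w\in\ch_p$, let $w(t)$ be its parallel transport along $\sigma$. Let $u_r(w)$ be the horizontal length of the path
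\[
t\mapsto\exp_{\sigma(t)}\big((1-t/r)\,w(t)\big),\qquad 0\le t\le r.
\]
Regard $w$ as normal coordinates on the local quotient at $p$. Then $u_r$ is a smooth basic function near $p$, and $b_+\le b_+(p)-r+u_r$ with equality at $p$.

The Laplace--Beltrami operator $\Delta$ acts on basic functions as that of the local quotients. The second variation formula in the local quotients gives
\[
\Delta u_r(p)=\frac{n-1}r-\int_0^r(1-t/r)^2\Ric_\ch(\dot\sigma,\dot\sigma)\,dt\le\frac{n-1}r.
\]
So $b_+$ is superharmonic in the barrier sense, and the same holds for $b_-$. By the strong maximum principle, $b_++b_-=0$. Hence $b_+$ is smooth and harmonic, with $|\nabla b_+|=1$. Bochner's formula on the local quotients shows that $\nabla b_+\in\fp$. But $\nabla b_+=-\dot\gamma\in\cP^\perp$ along $\gamma$, a contradiction.
\end{proof}

The second lemma controls the flat directions of the leaves.

\begin{lemma}\label{compact}
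Let $\Sigma$ be a complete, simply connected, normal totally geodesic foliation. Assume that $\delta_\ch\Theta=0$, that $\Theta_Z\not\equiv0$ for every nonzero $Z\in\fz$, and that the $\fz$-translates of some compact set cover $\Sigma$. Then $\Sigma$ is compact.
\end{lemma}

\begin{proof}
The closure $A$ of the image of $\fz$ in $\Isom(\Sigma)$ is connected and abelian, and it acts properly and cocompactly. Suppose that $A$ is noncompact. Then there are a nonzero homomorphism $\lambda:A\to\R$ and a torsion-free cocompact lattice $\Lambda\subset A$. The quotient $\Sigma/\Lambda$ is a compact manifold, and $\lambda|_\Lambda\ne0$.

By Hodge theory there is a harmonic function $f$ on $\Sigma$ with $f\circ h=f+\lambda(h)$ for $h\in\Lambda$. The form $df$ is harmonic on $\Sigma/\Lambda$, so it is $A$-invariant. Hence $Zf$ is constant for $Z\in\fz$, say $Zf=\langle Z,Z_*\rangle$. We have $Z_*\ne0$, since $f$ is not $A$-invariant.

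The Laplacian $\Delta_\C$ along the leaves of $\C$ commutes with $\Delta$, as in Lemma \ref{hodge}. So $\Delta_\C f$ is a harmonic function on $\Sigma/\Lambda$, and is constant. The leaves of $\C$ are compact. The constant is therefore zero, and $f$ is constant on these leaves.

Thus $\beta=\eta_{Z_*}-df$ is horizontal, with $d\beta=\Theta_{Z_*}$. It is a basic form on $\Sigma/\Lambda$, and integrating there gives
\[
\|\Theta_{Z_*}\|_{L^2}^2=\langle\beta,\delta_\ch\Theta_{Z_*}\rangle_{L^2}=0.
\]
This contradicts the hypothesis. So $A$ is compact, and so is $\Sigma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{CGthm}]
\emph{The group $N$.} On a local quotient, contraction with a parallel field commutes with the Hodge Laplacian. By \eqref{harm}, the form $E\mapsto\iota_E\Theta$ is therefore a harmonic element of $\Omega^1_B(\cP^*\otimes\Z)$. It is parallel, by \eqref{weitz}. So for $E\in\fp$ and $Z\in\fz$, the form $\iota_E\Theta_Z$ is dual to an element of $\fp$. Hence on $\tM$
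\[
\Theta=\Theta'+\Theta'',\qquad\Theta'\in\wedge^2\fp^*\otimes\fz,\qquad\iota_E\Theta''=0\quad\text{for }E\in\fp.
\]
The form $\Theta''$ is closed, and $\delta_\ch\Theta''=0$. Put
\[
\fz_0=\{Z\in\fz:\Theta''_Z\equiv0\},\qquad\fz_1=\fz_0^\perp.
\]
These spaces are $\Gamma$-invariant and span flat subbundles $\Z_0,\Z_1$. Make $\mathfrak n=\fp\oplus\fz_0$ a Lie algebra, with $\fz_0$ central and $[E,E']=-\pi_{\fz_0}\Theta'(E,E')$. Let $N$ be the corresponding simply connected group, with its left-invariant metric.

\emph{The fibration.} The $\mathfrak n$-valued form $\omega=\pi_\cP+\pi_{\Z_0}$ satisfies $d\omega(A,B)=-[\omega(A),\omega(B)]$. So it is the pullback of the Maurer--Cartan form by a map $\phi:\tM\to N$. This map is a Riemannian submersion from a complete manifold, hence a fiber bundle \cite{He}. Since $N$ is contractible, $\Sigma=\phi^{-1}(e)$ is connected and simply connected. The map $\phi$ is equivariant for a homomorphism
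\[
\rho:\Gamma\to N\rtimes K,
\]
where $K$ is the compact group of orthogonal automorphisms of $\mathfrak n$.

\emph{The fiber is compact.} The bundle $T\Sigma=\cP^\perp\oplus\C\oplus\Z_1$ is parallel, so $\nabla$ restricts to $\Sigma$. Thus $\Sigma$ is a normal totally geodesic foliation with vertical bundle $\C\oplus\Z_1$. Its curvature form is $\Theta''|_\Sigma$, which is coclosed.

The form $\Theta''$ is invariant under the flows of $\fp$ and $\fz$, and these flows carry $\Sigma$ onto every fiber of $\phi$. So $\Theta''_Z|_\Sigma\not\equiv0$ for nonzero $Z\in\fz_1$.

Fix $p\in\Sigma$. Every point of $L_p$ is within distance $\operatorname{diam}C$ of the orbit $\fz\cdot p$. By Lemma \ref{split} and \eqref{dT}, the level set of $x$ through $p$ is covered by the $\fz$-translates of a compact subset. This level set is $\phi^{-1}(\exp\fz_0)\cong\fz_0\times\Sigma$. Hence $\Sigma$ is covered by the $\fz_1$-translates of a compact set. By Lemma \ref{compact}, $\Sigma$ is compact.

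\emph{The lattice.} As $\Sigma$ is compact, $\rho$ has finite kernel and discrete cocompact image. By Auslander's theorem \cite{Au}, $\rho(\Gamma)\cap N$ is a lattice in $N$ and has finite index in $\rho(\Gamma)$. So $\Gamma$ is virtually polycyclic, hence virtually torsion-free. Some finite index subgroup $\Gamma_0$ is therefore mapped isomorphically onto a lattice in $N$.

\emph{The Yang--Mills case.} Here $\ch$ has not been changed, and $d\phi$ maps it onto the left-invariant distribution $\fp$. So $\fp$ generates $\mathfrak n$. The map $\phi$ does not increase horizontal lengths, and horizontal curves of $N$ lift to curves of the same length tangent to $\cP$. The fibers have uniformly bounded diameter for the Carnot--Carath\'eodory distance of $\tM$, because $\Gamma_0$ is cocompact. This proves the statement on distances. Finally, $b_1(\M)\le b_1(\Gamma_0)=\dim\fp\le n$, and $\dim\fp=n$ forces $R_\ch=0$.
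\end{proof}

\begin{example}\rm
A K-contact manifold is Yang--Mills, with $m=k=1$ and $\Theta$ nondegenerate on $\ch$. So $\dim\fp$ is even, and $\Theta''=0$ only if $\cP=\ch$. A compact K-contact manifold with nonnegative horizontal Tanno Ricci curvature therefore has a finite cover of one of two types. It is a Heisenberg nilmanifold, or it fibers over an even-dimensional torus (possibly a point) with simply connected fiber.
\end{example}

Lemma \ref{compact} also removes the step two hypothesis from the compactness statements of \cite{BaGa,BKW}, although it gives no diameter estimate.

\begin{corollary}
Let $(\M,g,\F)$ be a complete totally geodesic Yang--Mills foliation, with $T$ bounded and $\ch$ bracket-generating. If $\Ric_\ch$ has a positive lower bound, then $\tM$ is compact.
\end{corollary}

\begin{proof}
Use the normal metric on $\tM$. Myers' argument in the local quotients bounds $d_T$; see \cite{Heb}. So the $\fz$-translates of a compact set cover $\tM$. If $\Theta_Z\equiv0$, then $\eta_Z$ is closed and vanishes on $\ch$. It then vanishes on all brackets of horizontal fields, so $Z=0$. Now apply Lemma \ref{compact}.
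\end{proof}

\subsection{Proof of Theorem \ref{myers}}

We keep the notation above and assume \eqref{harm}. Now $\fp=0$ and $\Theta=\Theta''$. Put $a=\dim\fz_0$. In the Yang--Mills case $\fp$ generates $\mathfrak n$, so $a=0$.

Define a basic symmetric form on $\Z_1$ by
\[
\Phi(Z,Z')=\frac14\sum_{i,j}\Theta_Z(X_i,X_j)\,\Theta_{Z'}(X_i,X_j).
\]
By Lemma \ref{hodge}, we can write $\Phi+\frac12\Delta_BS=\bar\Phi$, with $S\in\Omega^0_B(\mathrm{Sym}^2\Z_1^*)$ and $\bar\Phi$ parallel. Let $\Pi$ be the parallel projection onto the nonpositive eigenspaces of $\bar\Phi$. Then
\[
\int_\M\tr(\Phi\Pi)=\int_\M\tr(\bar\Phi\Pi)\le0.
\]
So $\Theta_Z\equiv0$ on the range of $\Pi$. By the definition of $\fz_1$, $\Pi=0$. Thus $\bar\Phi$ is positive definite.

Extend $S$ by zero, and consider the metrics
\[
g_{\ve,S}=g_\ch\oplus\frac1\ve\Big(g_\V+\frac1\ve S\Big).
\]
Each $Z\in\fz_0$ is a Killing field with closed dual form. So it is parallel for the Levi-Civita connection, and $\tM=\R^a\times\Sigma$ isometrically.

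Rescale the vertical vectors by $\sqrt\ve$. By \eqref{ricexp} and \eqref{harm}, the Ricci tensor on $\ch\oplus\C\oplus\Z_1$ is
\[
\begin{pmatrix}
\Ric_\ch+O(\ve^{-1})&O(\ve^{-1/2})&O(\ve^{-3/2})\\
O(\ve^{-1/2})&\ve\Ric_C+O(\ve^{-1})&O(\ve^{-1})\\
O(\ve^{-3/2})&O(\ve^{-1})&\ve^{-1}\bar\Phi+O(\ve^{-2})
\end{pmatrix}.
\]
Multiply on both sides by $\mathrm{diag}(1,\ve^{-1/2},\ve^{1/2})$. The result converges uniformly to $\mathrm{diag}(\Ric_\ch,\Ric_C,\bar\Phi)$ as $\ve\to\infty$. So $\Ric_\Sigma>0$ for large $\ve$. \qed

\section{The horizontal sphere theorem}

A curvature operator is \emph{$2$-positive} if the sum of its two smallest eigenvalues is positive. We use the theorem of B\"ohm and Wilking in its orbifold form \cite[Theorem 1 and Proposition 5.2]{BW}: a compact Riemannian orbifold of dimension at least three with $2$-positive curvature operator has a metric of constant positive curvature.

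\begin{theorem}\label{sphere}
Let $(\M,g,\F)$ be a compact totally geodesic foliation with $\ch$ bracket-generating, $n\ge3$, and $2$-positive horizontal curvature operator. Then $\tM\cong\R^k\times\Sigma$, where $\Sigma\to S^n$ is a bundle with fiber $C$ and structure group $\Isom_0(C)$. The leaves in $\tM$ are the fibers of $\tM\to S^n$, and a finite cover of $\M$ is diffeomorphic to $\T^k\times\Sigma$.

Conversely, for every such bundle $\Sigma$ and every $k$, the fibers of $\T^k\times\Sigma\to S^n$ form a foliation that satisfies these hypotheses for some metric.
\end{theorem}

\begin{proof}
We have $\Ric_\ch>0$. By Section 4, $\tM=\fz_0\times\Sigma$ with $\Sigma$ compact and simply connected. The foliation of $\Sigma$ tangent to $\C\oplus\Z_1$ has the same local quotients as $\F$. We show that $\fz_1=0$.

The closure of the image of $\fz_1$ in $\Isom(\Sigma)$ is a torus $A$, which preserves $\C$. Choose a subtorus $A'$ whose Lie algebra $\fz'$ has the same dimension as $\fz_1$ and is close to it. Then $\V'=\C\oplus\fz'$ is an integrable distribution of constant rank. Its leaves are $A'$-orbits of leaves of $\C$, so they are compact. The metric is bundle-like for $\V'$, because it is bundle-like for $\C$ and $\fz'$ consists of Killing fields. The curvature of the local quotients depends continuously on $\fz'$, so it remains $2$-positive.

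The leaf space of $\V'$ is a compact Riemannian orbifold \cite[Proposition 3.7]{Mo}. By \cite{BW} it has a spherical metric. Since $\Sigma$ is simply connected, the local submersions to $S^n$ develop into a global submersion $\Sigma\to S^n$. This is a fiber bundle, as $\Sigma$ is compact. Since $\pi_1(S^n)=\pi_2(S^n)=0$, its fibers are connected and simply connected. They are the leaves of $\V'$.

On such a leaf, the projection $\V'\to\fz'$ along $\C$ is a closed $\fz'$-valued one-form, surjective at every point. But a closed one-form on a compact simply connected manifold has a zero. Hence $\fz'=0$, so $\fz_1=0$ and $a=k$.

The fibers of $\Sigma\to S^n$ are therefore the leaves of $\C$, and they are isometric to $C$. They are totally geodesic, so the structure group reduces to $\Isom_0(C)$ by \cite{He}. The statement on finite covers follows from Theorem \ref{myers}.

For the converse, let $P\to S^n$ be the principal bundle with group $G=\T^k\times\Isom_0(C)$ to which $\T^k\times\Sigma$ is associated. Let $e_1,\dots,e_r$ be a basis of the Lie algebra of $G$. Choose a connection that equals $\sum_jx_1^j\,e_j\,dx_2$ in local coordinates near one point. Its curvature and the covariant derivatives of order less than $r$ span the Lie algebra at that point. This remains true for a real analytic approximation.

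For an analytic connection, the curvature and its covariant derivatives span the holonomy algebra at every point \cite[Chapter II, \S10]{KN}. So this connection is bracket-generating, and so is the induced one on $\T^k\times\Sigma$. The associated connection metric over the round sphere has the required properties.
\end{proof}

This completes the proof of Theorem \ref{main}.

\begin{remark}\rm
The manifold $\T^k\times\Sigma$ has no cohomology in degrees $m<j<n$, which explains the range of degrees in \cite[Theorem 4.3]{BG}. That theorem also assumes $\nabla_UT=0$ for vertical $U$. The proof of Lemma \ref{trans} then applies with parallel fields in place of bounded Killing fields, and shows that the leaves are flat. So for $n\ge3$, the manifolds considered there are finitely covered by $\T^m\times S^n$.

In the Yang--Mills case, Theorems \ref{myers} and \ref{sphere} give $k=0$. In particular, a compact K-contact manifold with positive horizontal curvature operator has dimension three.
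\end{remark}

\appendix
\section{Appendix: Curvature formulas}

\subsection{The Bott connection on the vertical bundle}

Since $T(T(\cdot,\cdot),\cdot)=0$, the first Bianchi identity says that the cyclic sums of $R(A,B)D$ and $(\nabla_AT)(B,D)$ agree. Let $X,Y$ be horizontal and $U,V$ vertical. Taking vertical parts gives $R(X,Y)U=(\nabla_UT)(X,Y)$ and $R(X,U)V=R(X,V)U$. So $\langle R(X,U)V,V'\rangle$ is symmetric in $U,V$ and skew in $V,V'$, and it vanishes. Thus
\begin{equation}\label{bianchi}
R(X,Y)U=(\nabla_UT)(X,Y),\qquad R(X,U)V=0.
\end{equation}

\subsection{Expansions in the adiabatic limit}

Let $\M$ be compact, and let $X,Y\in\ch$ and $U,V\in\V$ have $g$-length at most one. The O'Neill integrability tensor of $g_\ve=g_\ch\oplus\frac1\ve g_\V$ is $-\frac12T$. In $g_\ve$-norm, this tensor and its horizontal derivatives are $O(\ve^{-1/2})$.

Put $A=X+\sqrt\ve\,U$ and $B=Y+\sqrt\ve\,V$. In O'Neill's formulas \cite[9.28]{Be}, the only terms that are not $O(\ve^{-1/2})$ are the curvature of the base, the curvature of the leaves and the vertical derivative of $T$. Collecting them gives
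\begin{equation}\label{secexp}
\begin{aligned}
R^\ve(A,B,B,A)\ge{}&R_\ch(X,Y,Y,X)+\ve R_\V(U,V,V,U)\\
&-3\,|\langle(\nabla_UT)(X,Y),V\rangle|-O(\ve^{-1/2}).
\end{aligned}
\end{equation}

Now let the foliation be normal, and let $S\in\Omega_B^0(\mathrm{Sym}^2\Z^*)$. For the metric $g_{\ve,S}$ the leaves keep their Levi-Civita connection. Their second fundamental form, evaluated on $\sqrt\ve\,U,\sqrt\ve\,V$ in the direction $X$, is $-\frac1{2\ve}(\nabla_XS)(U,V)$. For basic $X$ it is parallel along the leaves. Hence it enters the mixed Ricci curvature only through products with the integrability tensor, which are $O(\ve^{-3/2})$. The formulas \cite[9.36]{Be} for the Ricci tensor of a submersion become
\begin{equation}\label{ricexp}
\begin{aligned}
\Ric(X,Y)&=\Ric_\ch(X,Y)+O(\ve^{-1}),\\
|\Ric(X,\sqrt\ve\,U)|&=\frac1{2\sqrt\ve}\,|\langle\delta_\ch T(X),U\rangle|+O(\ve^{-3/2}),\\
\Ric(\sqrt\ve\,U,\sqrt\ve\,V)&=\ve\Ric_C(\pi_\C U,\pi_\C V)+\frac1{2\ve}(\Delta_BS)(U,V)\\
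&\quad+\frac1{4\ve}\sum_{i,j}\langle T(X_i,X_j),U\rangle\langle T(X_i,X_j),V\rangle+O(\ve^{-2}).
\end{aligned}
\end{equation}

\begin{thebibliography}{99}
\small
\bibitem{Au} L. Auslander, Bieberbach's theorems on space groups and discrete uniform subgroups of Lie groups, \emph{Ann. of Math.} 71 (1960).
\bibitem{BaGa} F. Baudoin, N. Garofalo, Curvature-dimension inequalities and Ricci lower bounds for sub-Riemannian manifolds with transverse symmetries, \emph{J. Eur. Math. Soc.} 19 (2017).
\bibitem{BG} F. Baudoin, E. Grong, Transverse Weitzenb\"ock formulas and de Rham cohomology of totally geodesic foliations, arXiv:1711.08382.
\bibitem{BKW} F. Baudoin, B. Kim, J. Wang, Transverse Weitzenb\"ock formulas and curvature dimension inequalities on Riemannian foliations with totally geodesic leaves, \emph{Comm. Anal. Geom.} 24 (2016).
\bibitem{BY} F. Baudoin, G. Yang, Sub-Laplacian generalized curvature dimension inequalities on Riemannian foliations, arXiv:2601.02035.
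\bibitem{BB} L. B\'erard-Bergery, J.-P. Bourguignon, Laplacians and Riemannian submersions with totally geodesic fibres, \emph{Illinois J. Math.} 26 (1982).
\bibitem{Be} A. Besse, \emph{Einstein manifolds}, Springer, 1987.
\bibitem{BH} R. Blumenthal, J. Hebda, De Rham decomposition theorems for foliated manifolds, \emph{Ann. Inst. Fourier} 33 (1983).
\bibitem{BW} C. B\"ohm, B. Wilking, Manifolds with positive curvature operators are space forms, \emph{Ann. of Math.} 167 (2008).
\bibitem{Ca} G. Cairns, A general description of totally geodesic foliations, \emph{T\^ohoku Math. J.} 38 (1986).
\bibitem{CT} F. Caramello, D. T\"oben, Positively curved Killing foliations via deformations, \emph{Trans. Amer. Math. Soc.} 372 (2019).
\bibitem{CG} J. Cheeger, D. Gromoll, The splitting theorem for manifolds of nonnegative Ricci curvature, \emph{J. Differential Geom.} 6 (1971); On the structure of complete manifolds of nonnegative curvature, \emph{Ann. of Math.} 96 (1972), \S9.
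\bibitem{CGJK} Y. Chitour, E. Grong, F. Jean, P. Kokkonen, Horizontal holonomy and foliated manifolds, \emph{Ann. Inst. Fourier} 69 (2019).
\bibitem{EH} A. El Kacimi-Alaoui, G. Hector, D\'ecomposition de Hodge basique pour un feuilletage riemannien, \emph{Ann. Inst. Fourier} 36 (1986).
\bibitem{EsH} J.-H. Eschenburg, E. Heintze, An elementary proof of the Cheeger--Gromoll splitting theorem, \emph{Ann. Global Anal. Geom.} 2 (1984).
\bibitem{FY} K. Fukaya, T. Yamaguchi, The fundamental groups of almost nonnegatively curved manifolds, \emph{Ann. of Math.} 136 (1992).
\bibitem{GM} S. Gallot, D. Meyer, Op\'erateur de courbure et laplacien des formes diff\'erentielles d'une vari\'et\'e riemannienne, \emph{J. Math. Pures Appl.} 54 (1975).
\bibitem{Gh} \'E. Ghys, Feuilletages riemanniens sur les vari\'et\'es simplement connexes, \emph{Ann. Inst. Fourier} 34 (1984).
\bibitem{GPT} P. Gilkey, J. Park, W. Tuschmann, Invariant metrics of positive Ricci curvature on principal bundles, \emph{Math. Z.} 227 (1998).
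\bibitem{Gr} M. Gromov, Curvature, diameter and Betti numbers, \emph{Comment. Math. Helv.} 56 (1981).
\bibitem{Heb} J. Hebda, Curvature and focal points in Riemannian foliations, \emph{Indiana Univ. Math. J.} 35 (1986).
\bibitem{He} R. Hermann, A sufficient condition that a mapping of Riemannian manifolds be a fibre bundle, \emph{Proc. Amer. Math. Soc.} 11 (1960).
\bibitem{KW} V. Kapovitch, B. Wilking, Structure of fundamental groups of manifolds with Ricci curvature bounded below, arXiv:1105.5955.
\bibitem{KN} S. Kobayashi, K. Nomizu, \emph{Foundations of differential geometry I}, Interscience, 1963.
\bibitem{Mo} P. Molino, \emph{Riemannian foliations}, Birkh\"auser, 1988.
\bibitem{RW} V. Rovenski, R. Wolak, On Ricci curvature of metric structures on $\mathfrak g$-manifolds, arXiv:2011.00799.
\bibitem{XN} M. Xu, Yu. Nikonorov, Algebraic properties of bounded Killing vector fields, \emph{Asian J. Math.} 25 (2021).
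\end{thebibliography}

\end{document}
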